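\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Shrinking targets versus recurrence: the exact error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B20, Secondary 37D20, 60F17}
\keywords{Recurrence, shrinking targets, law of the iterated logarithm, almost sure invariance principle}

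\begin{abstract}
Let $T:X\to X$ preserve a probability measure $\mu$. For $\psi:\N\to\R_{\ge0}$ let $R(x,N)$ be the number of $n\le N$ with $\dist(T^nx,x)<\psi(n)$, and let $\Phi(x,N):=\sum_{n\le N}\mu(B(x,\psi(n)))$. For a class of systems that contains the expanding piecewise linear maps with full branches, the Gauss map, $\beta$-transformations and hyperbolic toral automorphisms, we approximate $R-\Phi$ almost surely by a Brownian motion with error $O((1+\Phi)^{2/5+\eps})$. The function $\psi$ is arbitrary. In particular, if $\psi(n)\to0$ then
\[
\limsup_{N\to\infty}\ \pm\frac{R(x,N)-\Phi(x,N)}{\sqrt{2\Phi(x,N)\log\log\Phi(x,N)}}=1
\]
for almost every $x$ at which $\Phi(x,N)\to\infty$. We also treat rectangles of arbitrary shape, and Gibbs measures that satisfy the usual condition on annuli.
\end{abstract}
\maketitle

\section{Introduction: background and motivation}\label{intro}

Let $(X,\dist)$ be a compact metric space and let $T:X\to X$ preserve a Borel probability measure $\mu$. Given $\psi:\N\to\R_{\ge0}$, put $B_n(x):=B(x,\psi(n))$. The \emph{recurrence counting function} is
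\begin{equation}\label{defR}
R(x,N):=\#\{1\le n\le N: T^nx\in B_n(x)\}.
\end{equation}
If the centre is a fixed point $x$ and the orbit is that of a second point $y$, we obtain the \emph{shrinking target counting function} $\#\{n\le N:T^ny\in B_n(x)\}$. As a function of $y$, it has mean and variance
\begin{equation}\label{defPhi}
\Phi(x,N):=\sum_{n=1}^N\mu(B_n(x)),\qquad
V(x,N):=\int_X\Big(\sum_{n=1}^N\one_{B_n(x)}(T^ny)-\Phi(x,N)\Big)^2d\mu(y).
\end{equation}
Recurrence is the case $y=x$. The diagonal is a null set for $\mu\times\mu$, so almost sure results on shrinking targets do not pass directly to $R(x,N)$. Our starting point is the following theorem of Levesley, Li, Simmons and Velani \cite{LLSV}, who also proved a version for rectangles in $[0,1]^d$ (see Remark~\ref{mainterm} about the main term).

\begin{theoremA}
Let $T$ be an expanding piecewise linear map of $[0,1]$ all of whose branches are onto, and let $\Psi(N):=2\sum_{n\le N}\psi(n)$. For every $\eps>0$ and Lebesgue almost every $x$,
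\begin{equation}\label{old}
R(x,N)=\Psi(N)+O\big(\Psi(N)^{1/2}(\log\Psi(N))^{3/2+\eps}\big).
\end{equation}
\end{theoremA}

Related work has concentrated on other systems; see the survey \cite{survey}. Persson \cite{Persson} and Rodriguez Sponheimer \cite{RS1} proved $R\sim\Phi$ for balls of prescribed measure that shrink slowly enough. He \cite{He} did so for shrinking rectangles and absolutely continuous measures. The error term in \eqref{old} was obtained for balls of prescribed measure by Huang, Li and Velani \cite{HLV}, for Gibbs measures on self-conformal sets. It was also obtained by Persson and Rodriguez Sponheimer \cite{PS}, under a hypothesis on short returns and an upper bound on the measures of the balls. Rodriguez Sponheimer \cite{RS2} proved distributional limit theorems for $R-\Phi$, again under a hypothesis on short returns. For shrinking targets, almost sure invariance principles are known when the variance grows polynomially \cite{HNTV,RS2}.

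To our knowledge, \eqref{old} is the best almost sure error term in the literature on recurrence. The factor $(\log\Psi)^{3/2+\eps}$ comes from the G\'al--Koksma lemma, which uses only second moments. For independent events the true error is $\sqrt{2V\log\log V}$. We show that the same is true for recurrence, with the same constant, and that neither a growth condition on $\psi$ nor a hypothesis on short returns is needed.

\section{The setup and statement of results}\label{setup}

We begin in dimension one, with the maps of Theorem~A. They may have countably many branches.

\begin{theorem}\label{thm1}
Let $T$ be as in Theorem~A and let $\sum_n\psi(n)=\infty$. For almost every $x$,
\[
R(x,N)=\Phi(x,N)+O\big(\sqrt{\Phi(x,N)\log\log\Phi(x,N)}\big).
\]
If in addition $\psi(n)\to0$, then for almost every $x$
\[
\limsup_{N\to\infty}\frac{R(x,N)-\Psi(N)}{\sqrt{2\Psi(N)\log\log\Psi(N)}}=1,\qquad
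\liminf_{N\to\infty}\frac{R(x,N)-\Psi(N)}{\sqrt{2\Psi(N)\log\log\Psi(N)}}=-1.
\]
\end{theorem}

We now describe the general setup. A sequence is \emph{rapidly decreasing} if it is $O(k^{-A})$ for every $A$. We write $\|\lambda-\nu\|:=\sup_E|\lambda(E)-\nu(E)|$. For two $\sigma$-algebras, $\beta(\mathcal A,\mathcal B)$ is the distance in this norm between their joint law and the product of their laws. For the $\sigma$-algebras used below it equals $\E\|\Prob(\,\cdot\,|\mathcal A)-\Prob\|$, the norm being taken on $\mathcal B$.

We call $(X,\mu,T)$ \emph{rapidly coded} if there are a countable alphabet $\mathbb A$, a probability measure $\Prob$ on $\Omega=\mathbb A^\Z$ invariant under the shift $\sigma$, and a measurable map $\pi:\Omega\to X$ with $\pi_*\Prob=\mu$ and $\pi\circ\sigma=T\circ\pi$ almost surely, such that the following hold. Here $\cF_s^t$ is generated by the coordinates $\omega_s,\dots,\omega_t$.
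\begin{enumerate}
\item[\textbf{[H1]}] The sequence $\beta(k):=\beta(\cF_{-\infty}^0,\cF_k^\infty)$ is rapidly decreasing.
\item[\textbf{[H2]}] There are $\cF_{-k}^k$-measurable maps $\pi_k:\Omega\to X$ such that $\E\dist(\pi,\pi_k)$ is rapidly decreasing.
\end{enumerate}
The map $T$ need not be continuous, and it may or may not be invertible. The targets $B_n(x)$ in \eqref{defR} and \eqref{defPhi} may be of either of the following kinds.

\begin{itemize}
\item \emph{Balls.} $X$ is a compact subset of a $d$-dimensional normed space or compact Riemannian manifold, and $B_n(x):=B(x,\psi_n(x))$. The $\psi_n:X\to\R_{\ge0}$ are arbitrary $1$-Lipschitz functions, for instance constants. We assume that for some $C>0$ and $0<a\le1$,
\begin{equation}\label{annuli}
\mu\{y:|\dist(x,y)-r|\le\delta\}\le C\delta^a\qquad(x\in X,\ \delta>0,\ 0\le r\le\sup\nolimits_{n,z}\psi_n(z)).
\end{equation}
\item \emph{Rectangles.} $X$ is $[0,1]^d$ or $\T^d$ with the maximum metric, $\mu$ has a density $h\in L^q$ for some $q>1$, and $B_n(x):=\prod_{i=1}^dB(x_i,\psi_i(n))$. The $\psi_i:\N\to\R_{\ge0}$ are arbitrary.
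\end{itemize}
The proofs are the same for open and closed targets. We write $p_n(x):=\mu(B_n(x))$, and say that the targets \emph{shrink at $x$} if $\psi_n(x)\to0$, respectively $\max_i\psi_i(n)\to0$. Our main result is an almost sure invariance principle.

\begin{theorem}\label{main}
Let $(X,\mu,T)$ be rapidly coded, let the targets be balls or rectangles as above, and let $\eps>0$. On an extension of the probability space $(X,\mu)$ there is a standard Brownian motion $W$ such that, almost surely,
\[
R(x,N)=\Phi(x,N)+W\big(V(x,N)\big)+O\big((1+\Phi(x,N))^{2/5+\eps}\big)\qquad(N\in\N).
\]
The implied constant is random but does not depend on $N$.
\end{theorem}

\begin{corollary}\label{lil}
In the setting of Theorem~\ref{main}, the following holds for $\mu$-almost every $x$. If $\Phi(x,N)$ is bounded, then so is $R(x,N)$. If $\Phi(x,N)\to\infty$, then:
\begin{enumerate}
\item[(i)] $R=\Phi+O(\sqrt{\Phi\log\log\Phi})$.
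\item[(ii)] If $V\ge\Phi^{9/10}$ for all large $N$, then $\displaystyle\limsup_{N\to\infty}\pm\frac{R-\Phi}{\sqrt{2V\log\log V}}=1$ for both signs.
\item[(iii)] If $p_n(x)\to0$, then $V\asymp\Phi$, so the order of the error in \textup{(i)} is exact. If the targets shrink at $x$, then $V\sim\Phi$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{clt}
Suppose moreover that the targets shrink almost everywhere, and that for some numbers $b_N\to\infty$ we have $\Phi(x,N)/b_N\to H(x)\in(0,\infty)$ almost everywhere. Then $(R-\Phi)/\sqrt\Phi$ converges in distribution to a standard normal variable.
\end{corollary}

The following systems are covered. In each case $\pi_k$ picks a point from the image of the relevant cylinder, and [H2] holds because these images have exponentially small diameter.

\begin{enumerate}
\item \emph{The expanding piecewise linear maps of $[0,1]^d$ in \cite{LLSV}.} The branches visited by an orbit are independent, so $\beta(k)=0$ for $k\ge1$. Thus Theorem~\ref{thm1} also holds for rectangles, with $\Psi(N):=2^d\sum_{n\le N}\prod_i\psi_i(n)$ and with $\max_i\psi_i(n)\to0$ in the second part.
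\item \emph{The Gauss map, $\beta$-transformations, and piecewise $C^2$ expanding interval maps with finitely many branches and a mixing absolutely continuous invariant measure.} The density is bounded, and $\beta(k)$ decays exponentially for the partition into branches \cite{IK,HK,Rychlik}.
\item \emph{Gibbs measures of H\"older potentials on mixing repellers, self-conformal sets and mixing Axiom~A basic sets, whenever \eqref{annuli} holds.} These are H\"older factors of Gibbs measures on mixing subshifts of finite type, for which $\beta(k)$ decays exponentially \cite{Bowen}. This includes expanding endomorphisms and hyperbolic automorphisms of $\T^d$ with Lebesgue measure. In dimension one, \eqref{annuli} is just the bound $\mu(B(x,r))\ll r^a$. For self-conformal sets with the open set condition and small radii, it is proved in \cite{HLV}.
\item \emph{Hyperbolic automorphisms of $\T^2$ with any such Gibbs measure.} On each parallelogram of a Markov partition, the Gibbs property bounds $\mu$ by a constant times a product measure. The unstable factor gives mass $O(\delta^s)$ to intervals of length $\delta$, for some $s>0$. A segment of bounded length meets an annulus of width $2\delta$ in $O(1)$ intervals of length $O(\delta^{1/2})$. So \eqref{annuli} holds.
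\end{enumerate}

\begin{remark}\label{mainterm}
For Lebesgue measure, $\Phi(x,N)=\Psi(N)$ on the torus if all radii are at most $1/2$. On the cube, $\Phi(x,N)=\Psi(N)+O(1)$ at interior points if the targets shrink. Otherwise the boundary of the cube affects the main term. For instance, if $d=1$ and $\psi\equiv1/4$, then $\Phi(x,N)=(x+1/4)N$ for $x<1/4$. In such cases $\Psi$ in \eqref{old} has to be read as $\Phi$.
\end{remark}

\begin{remark}
Balls of prescribed measure $M_n$, as in \cite{Persson,RS1,HLV,PS}, are included, because $\psi_n(x):=\inf\{r:\mu(B(x,r))\ge M_n\}$ is $1$-Lipschitz. For hyperbolic automorphisms of $\T^2$ we thus remove the restriction $M_n\ll(\log n)^{-2}$ from \cite{PS}, as its authors expected to be possible. For fixed radii and general Gibbs measures, even the relation $R\sim\Phi$ appears to be new; compare \cite[Theorem 1.7]{HLV}. On the other hand, several of the papers above assume decay of correlations rather than a coding, and we do not prove Theorem~\ref{main} under that assumption alone. Nor do we claim that the exponent $2/5$ of the second-order term is best possible.
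\end{remark}

\section{A mechanism for establishing sharp counting results}\label{mech}

We follow the classical route of blocking, coupling and embedding a martingale in Brownian motion \cite{Strassen,PhilippStout,Berbee}. Freezing the centre of the target is a standard device for recurrence \cite{CL,KKP,LLSV}. The difficulty is that $\Phi(x,N)$ depends on $x$ and may grow arbitrarily slowly and irregularly. We therefore use two families of gaps: one placed according to $N$, and one placed according to $\Phi$.

We need two standard facts. The first is maximal coupling, applied conditionally.

\begin{lemma}\label{coupling}
Let $Y$ take values in a finite set, and let $\nu$ be a $\cG$-measurable random probability measure on that set. Let $u$ be uniform on $[0,1]$ and independent of $(\cG,Y)$. There is a variable $Y^*$, measurable with respect to $(\cG,Y,u)$, whose conditional law given $\cG$ is $\nu$ and for which $\Prob(Y^*\ne Y)=\E\|\Prob(Y\in\cdot\,|\cG)-\nu\|$.
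\end{lemma}

The second is the Skorokhod embedding for martingales \cite{Strassen}, \cite[Chapter 14]{Kallenberg}.

\begin{lemma}\label{embed}
Let $(D_r)$ be martingale differences for a filtration $(\cH_r)$, each of them bounded. On an extension of the probability space there are a standard Brownian motion $W$, a filtration $\cH_r'\supset\cH_r$ and $\cH'_r$-measurable times $\tau_r\ge0$ such that $D_1+\dots+D_r=W(\tau_1+\dots+\tau_r)$ and
\[
\E(\tau_r|\cH'_{r-1})=\E(D_r^2|\cH_{r-1}),\qquad \E(\tau_r^2|\cH'_{r-1})\ll\E(D_r^4|\cH_{r-1}).
\]
\end{lemma}

This is usually stated for the natural filtration, and the construction is the same in general. Take Skorokhod's stopped Brownian path for the conditional law of $D_r$ given $\cH_{r-1}$. Using fresh randomness, sample this path conditionally on its endpoint being $D_r$. Concatenate the paths, and continue with an independent Brownian motion if $\sum\tau_r<\infty$.

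We also use the fact that, almost surely,
\begin{equation}\label{modulus}
|W(t)-W(s)|\ll(1+|t-s|)^{1/2}\log(2+s+t)\qquad(s,t\ge0).
\end{equation}
This follows from Gaussian tail bounds and the Borel--Cantelli lemma.

\subsection{The proof of Theorem~\ref{main} modulo three propositions}

For both kinds of targets, $B_n(x)=\{y:g_n(x,y)<0\}$, where $g_n(x,y)$ is $\dist(x,y)-\psi_n(x)$ or $\max_i(\dist(x_i,y_i)-\psi_i(n))$. Uniformly in $n$, $x$ and $\delta>0$,
\begin{equation}\label{g}
|g_n(x,y)-g_n(x',y')|\le2\dist(x,x')+\dist(y,y'),\qquad \mu\{y:|g_n(x,y)|\le\delta\}\ll\delta^a.
\end{equation}
For rectangles the second bound is H\"older's inequality, with $a:=1-1/q$. Consequently
\begin{equation}\label{move}
\mu\big(B_n(x)\,\triangle\,B_n(z)\big)\ll\dist(x,z)^a.
\end{equation}
For $z\in X$ define random variables on $\Omega$ by
\[
\chi_n(z):=\one_{B_n(z)}(\pi\circ\sigma^n),\qquad \chi_n^k(z):=\one_{B_n(z)}(\pi_k\circ\sigma^n).
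\]
For fixed $z$, let $Q_z$ be the law of $(\chi_n(z))_{n\ge1}$ on $\{0,1\}^\N$. Denote the coordinates of this space by $\xi_n$, and let $c_{m,n}(z)$ be the covariance of $\xi_m$ and $\xi_n$ under $Q_z$. Thus $V(z,N)=\sum_{m,n\le N}c_{m,n}(z)$. The next three statements are proved in \S\ref{holes}.

\begin{proposition}\label{P1}
There is a non-increasing, rapidly decreasing sequence $\rho(k)\ge\beta(k)$ such that:
\begin{enumerate}
\item[(a)] $\Prob(\chi_n(z)\ne\chi_n^k(z))\le\rho(k)$ for all $z,n,k$.
\item[(b)] Under $Q_z$, the $\beta$-coefficient between $(\xi_n)_{n\le t}$ and $(\xi_n)_{n\ge t+k}$ is at most $\rho(k)$, for all $z,t,k$.
\item[(c)] $\Prob(\chi_n(\pi)\ne\chi_n^k(\pi_i))\le\rho(k)$ whenever $k\le i$ and $n\ge i+2k$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P2}
For $\mu$-almost every $x$ and all $m,n$,
\[
|c_{m,n}(x)|\ll_x(1+|m-n|)^{-4}\big(p_m(x)+p_n(x)\big).
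\]
\end{proposition}

For a finite interval $S\subset\N$ put
\[
p(S):=\sum_{n\in S}p_n(x),\qquad v(S):=\sum_{m,n\in S}c_{m,n}(x),\qquad U_S:=\sum_{n\in S}(\xi_n-p_n(x)).
\]
Let $U_S^*$ be the maximum of $|U_{S'}|$ over the initial segments $S'$ of $S$. By Proposition~\ref{P2}, $v(S)\ll_xp(S)$.

\begin{proposition}\label{P3}
For $\mu$-almost every $x$ and every finite interval $S$,
\[
\int\big(U_S^4+(U_S^*-2)_+^4\big)\,dQ_x\ll_xp(S)+p(S)^2.
\]
\end{proposition}

We now prove Theorem~\ref{main}. We may assume $\eps<1/20$. Put $\ell_i:=\lceil i^\eps\rceil$ and $x:=\pi(\omega)$, so that $R(x,N)=\sum_{n\le N}\chi_n(x)$. In almost sure statements the implied constants may be random. All intervals are intervals of integers.

\medskip\noindent\emph{Step 1: the long gaps.} We choose integers $s_i\in[i^3,i^3+i^2)$ and put
\[
G_i:=[s_i,s_i+3\ell_i),\qquad I_i:=[s_i+3\ell_i,s_{i+1}),\qquad w_n:=\Big(1+\dist\big(n,\textstyle\bigcup_iG_i\big)\Big)^{-2}.
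\]
The intervals $G_1,I_1,G_2,I_2,\dots$ partition $\N$. Also $G_i\subset[i^3,(i+1)^3)$ and $1\le|I_i|\ll i^2$. We call the $G_i$ \emph{long gaps}. We claim that the $s_i$ can be chosen, independently of $x$, so that almost surely
\begin{equation}\label{long}
\sum_{n\le N}w_n\big(\chi_n(x)+p_n(x)\big)\ll\big(1+R(x,N)+\Phi(x,N)\big)^{2/5}.
\end{equation}

To see this, choose the $s_i$ independently and uniformly at random. If $n\in[i^3,(i+1)^3)$, the nearest long gap is $G_{i-1}$, $G_i$ or $G_{i+1}$. Hence the mean of $w_n$ is $\ll\ell_i/i^2\ll n^{-13/20}$. Put $\alpha_n:=\chi_n(x)+p_n(x)$ and $A_n:=1+\sum_{m\le n}\alpha_m\le3n$. For each $x$, the mean of $\sum_nw_n\alpha_nA_n^{-2/5}$ is
\[
\ll\sum_n\alpha_nA_n^{-21/20}\le\int_1^\infty t^{-21/20}\,dt<\infty.
\]
By Fubini's theorem, there is a choice of $(s_i)$ for which $\sum_nw_n\alpha_nA_n^{-2/5}$ converges for almost every $x$. We fix this choice. Since $A_n$ is non-decreasing, \eqref{long} follows.

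\medskip\noindent\emph{Step 2: frozen centres and the short gaps.} Put $z_i:=\pi_i(\omega)$ and $\cG_{i-1}:=\cF_{-\infty}^{s_i+\ell_i}$. Then $z_1,\dots,z_i$ are $\cG_{i-1}$-measurable and take countably many values. By [H2] and Jensen's inequality,
\begin{equation}\label{close}
\sum_ii^{12}\dist(x,z_i)^a<\infty\quad\text{almost surely}.
\end{equation}
For $n\in G_i\cup I_i$ put $\tilde p_n:=p_n(z_i)$, and let $\tilde\Phi_N:=\sum_{n\le N}\tilde p_n$. By \eqref{move} and \eqref{close},
\begin{equation}\label{ptilde}
\sum_n|\tilde p_n-p_n(x)|<\infty\quad\text{almost surely}.
\end{equation}

For $j\ge1$ let $t_j$ be the least $n$ with $\tilde\Phi_n\ge j^{5/2}$. If it exists, we call $H_j:=[t_j,t_j+\ell_j)$ a \emph{short gap}. Then
\begin{equation}\label{short}
\#\{n\le N:n\text{ lies in a short gap}\}\le\sum_{j\le\tilde\Phi_N^{2/5}}\ell_j\ll(1+\Phi(x,N))^{2/5+\eps}.
\end{equation}
A \emph{block} is a maximal interval that meets no gap, long or short. Each block lies in some $I_i$, and the blocks in $I_i$ are $\cG_{i-1}$-measurable. A block $S$ contains no $t_j$, and $(j+1)^{5/2}-j^{5/2}\ll1+j^{3/2}$. Hence
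\begin{equation}\label{mass}
\tilde p(S):=\sum_{n\in S}\tilde p_n\ll(1+\tilde\Phi_{\min S})^{3/5}.
\end{equation}

\medskip\noindent\emph{Step 3: making the blocks independent.} Let $Y_i$ be the vector $(\chi_n^{\ell_i}(z_i))_{n\in I_i}$, with the entries in short gaps replaced by $0$. It is $\cG_i$-measurable. Proposition~\ref{P1}(c) applies with $k=\ell_i$ to every $n\in I_i$, and $\sum_i|I_i|\rho(\ell_i)<\infty$. So, almost surely for all large $i$, the entries of $Y_i$ in the blocks equal $\chi_n(x)$.

Let $\lambda_i$ be the law of $(\xi_n)_{n\in I_i}$ under $Q_{z_i}$, again with zeros in the short gaps. Let $\nu_i$ be the law that has the same marginal on each block, but under which the blocks are independent. Both are $\cG_{i-1}$-measurable random measures.

The vector $Y_i$ is a function of $\cG_{i-1}$-measurable data and of the coordinates $\omega_t$ with $t\ge s_i+2\ell_i$. The mean distance between the conditional law of these coordinates given $\cG_{i-1}$ and their unconditional law is $\beta(\ell_i)$. Together with Proposition~\ref{P1}(a), this gives
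\[
\E\|\Prob(Y_i\in\cdot\,|\cG_{i-1})-\lambda_i\|\le\beta(\ell_i)+|I_i|\rho(\ell_i).
\]
Two consecutive blocks in $I_i$ are separated by at least one whole short gap. Splitting off one block at a time with Proposition~\ref{P1}(b) gives $\|\lambda_i-\nu_i\|\le\sum_{j:H_j\subset I_i}\rho(\ell_j)$. Each $j$ occurs for at most one $i$, and $\sum_j\rho(\ell_j)<\infty$. Therefore
\[
\sum_i\E\|\Prob(Y_i\in\cdot\,|\cG_{i-1})-\nu_i\|<\infty.
\]

Adjoin independent uniform variables $u_1,u_2,\dots$, and let $\cG_i'$ be generated by $\cG_i$ and $u_1,\dots,u_i$. Lemma~\ref{coupling} gives $\cG_i'$-measurable vectors $(\chi_n^*)_{n\in I_i}$ with conditional law $\nu_i$ given $\cG'_{i-1}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{agree}
\chi_n^*=\chi_n(x)\quad\text{for all but finitely many $n$ lying in blocks.}
\end{equation}

\medskip\noindent\emph{Step 4: the martingale.} For $1\le l\le|I_i|$ let $S_{i,l}$ be the $l$-th block in $I_i$, or the empty set if there is none. For $l<|I_i|$ let $\cH_{i,l}$ be generated by $\cG'_{i-1}$ and the $\chi_n^*$ with $n\in S_{i,1}\cup\dots\cup S_{i,l}$. For $l=|I_i|$ let $\cH_{i,l}:=\cG_i'$. Number the pairs $(i,l)$ lexicographically by $r=1,2,\dots$, and put $\cH_0:=\cG_0'$. Then $(\cH_r)$ is a filtration and $S_r$ is $\cH_{r-1}$-measurable. Given $\cH_{r-1}$, the vector $(\chi_n^*)_{n\in S_r}$ has the law of $(\xi_n)_{n\in S_r}$ under $Q_{z_i}$. Hence
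\[
D_r:=\sum_{n\in S_r}(\chi_n^*-\tilde p_n)
\]
are martingale differences, with $|D_r|\le|I_i|$. Let $D_r^*$ be the largest absolute value of an initial partial sum of $D_r$.

Let $\varphi_r:=1+\tilde\Phi_n$, where $n$ is the largest element of $\{0\}\cup S_1\cup\dots\cup S_r$. This sequence is non-decreasing, and $\varphi_r$ is $\cH_{r-1}$-measurable. Moreover $\tilde p(S_r)\le\varphi_r-\varphi_{r-1}$, and $\tilde p(S_r)\ll\varphi_r^{3/5}$ by \eqref{mass}.

The conditional moments of $D_r$ are integrals with respect to $Q_{z_i}$, whereas Propositions~\ref{P2} and~\ref{P3} concern $Q_x$. By \eqref{move}, the restrictions of these two measures to $I_i$ are within $O(i^2\dist(x,z_i)^a)$ of each other. The same bound holds for $\sum_{n\in I_i}|\tilde p_n-p_n(x)|$. Since all the sums involved are $O(i^2)$, we obtain
\begin{align*}
\E(D_r^2|\cH_{r-1})&=v(S_r)+O(\kappa_r),\\
\E\big(D_r^4+(D_r^*-2)_+^4\,\big|\,\cH_{r-1}\big)&\ll\tilde p(S_r)\varphi_r^{3/5}+\kappa_r,
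\end{align*}
where $\kappa_r:=i^{10}\dist(x,z_i)^a$. These are pointwise inequalities, so it does not matter that $x$ is not $\cH_{r-1}$-measurable. By \eqref{close}, $\sum_r\kappa_r<\infty$. Also $\sum_r\tilde p(S_r)\varphi_r^{-1-2\eps}\le\int_1^\infty t^{-1-2\eps}dt$. Hence, almost surely,
\begin{equation}\label{fourth}
\sum_r\varphi_r^{-8/5-2\eps}\,\E\big(D_r^4+(D_r^*-2)_+^4\,\big|\,\cH_{r-1}\big)<\infty.
\end{equation}
By Markov's inequality and L\'evy's conditional Borel--Cantelli lemma, it follows that
\begin{equation}\label{osc}
D_r^*\ll\varphi_r^{2/5+\eps}.
\end{equation}

Now apply Lemma~\ref{embed} and put $\Theta_r:=\tau_1+\dots+\tau_r$. By \eqref{fourth}, the martingale
\[
\sum_r\varphi_r^{-4/5-\eps}\big(\tau_r-\E(\tau_r|\cH'_{r-1})\big)
\]
has almost surely summable conditional variances, so it converges almost surely. Partial summation gives
\begin{equation}\label{time}
\Theta_r=\sum_{l\le r}v(S_l)+O(\varphi_r^{4/5+\eps}).
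\end{equation}

\medskip\noindent\emph{Step 5: conclusion.} Fix $N$ and write $R=R(x,N)$, $\Phi=\Phi(x,N)$ and $\Phi_+:=1+\Phi$. Let $r$ be the largest index such that $S_r$ meets $[1,N]$, with $r=0$ and $S_0=\emptyset$ if there is none. By \eqref{ptilde} and \eqref{mass}, $\varphi_r\ll\Phi_+$ and $p(S_r)\ll\Phi_+^{3/5}$.

By \eqref{ptilde}, \eqref{agree} and \eqref{osc}, the integers $n\le N$ in blocks contribute $W(\Theta_r)+O(\Phi_+^{2/5+\eps})$ to $R-\Phi$. The gaps are controlled by \eqref{long} and \eqref{short}. Thus
\begin{equation}\label{almost}
R=\Phi+W(\Theta_r)+O\big(\Phi_+^{2/5+\eps}+R^{2/5}\big).
\end{equation}
Since $v(S)\ll p(S)$, \eqref{time} gives $\Theta_r\ll\Phi_+$. So \eqref{modulus} and \eqref{almost} give $R\ll\Phi_+$, and the term $R^{2/5}$ may be dropped.

It remains to compare $\Theta_r$ with $V(x,N)$. Replacing $S_r$ by $S_r\cap[1,N]$ changes the sum in \eqref{time} by $O(\Phi_+^{3/5})$. The difference between $V(x,N)$ and the new sum is the sum of $c_{m,n}(x)$ over the pairs $m,n\le N$ that do not lie in a common block. For such a pair, the closed interval between $m$ and $n$ meets a gap. Let $d_n$ be the distance from $n$ to the set of gap points in $[1,N]$. By Proposition~\ref{P2} and symmetry, the difference is
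\[
\ll\sum_{n\le N}p_n(x)(1+d_n)^{-2}\ll\sum_{n\le N}w_np_n(x)+\#\{n\le N:n\text{ lies in a short gap}\}\ll\Phi_+^{2/5+\eps}.
\]
Hence $\Theta_r=V(x,N)+O(\Phi_+^{4/5+\eps})$. Both times are $O(\Phi_+)$, so \eqref{modulus} gives $W(\Theta_r)=W(V(x,N))+O(\Phi_+^{2/5+\eps})$. Substituting this in \eqref{almost} proves Theorem~\ref{main}. \qed

\subsection{The proofs of Theorem~\ref{thm1} and the corollaries}

We use one more statement, proved in \S\ref{varsec}.

\begin{proposition}\label{P4}
For $\mu$-almost every $x$ with $\Phi(x,N)\to\infty$, the following holds. If $p_n(x)\to0$ then $\liminf V/\Phi\ge1$. If the targets shrink at $x$ then $V/\Phi\to1$.
\end{proposition}

\begin{proof}[Proof of Corollary~\ref{lil}]
Apply Theorem~\ref{main} with $\eps=1/100$. Proposition~\ref{P2} gives $V\ll_x\Phi$. This settles the bounded case, and (i) follows from the law of the iterated logarithm for $W$.

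In (ii) the error term of Theorem~\ref{main} is $o(V^{1/2})$. By Proposition~\ref{P2}, the increments of $V(x,N)$ in $N$ are bounded. So every large $t$ is within $O(1)$ of some $V(x,N)$. By \eqref{modulus}, the law of the iterated logarithm for $W$ therefore holds along this sequence of times. Part (iii) follows from Proposition~\ref{P4} and $V\ll_x\Phi$.
\end{proof}

Theorem~\ref{thm1} follows from Corollary~\ref{lil}, example (1) and Remark~\ref{mainterm}.

\begin{proof}[Proof of Corollary~\ref{clt}]
Put $W_b(t):=b^{-1/2}W(bt)$. As $b\to\infty$, the process $W_b$ becomes asymptotically independent of $W|_{[0,t_0]}$ for every $t_0$, and hence of any fixed random variable. So $(W_{b_N},H(x))$ converges in law to a pair $(W',H')$ of independent variables, with $W'$ a Brownian motion. Since $V\sim\Phi$ and $V/b_N\to H(x)$, Theorem~\ref{main} shows that $(R-\Phi)/\sqrt\Phi$ converges in law to $W'(H')/\sqrt{H'}$. This is standard normal.
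\end{proof}

\section{Completing the proofs: the four propositions}\label{holes}

\subsection{Preliminaries}

By [H2] and Markov's inequality, there is a positive, non-increasing, rapidly decreasing sequence $\eta_k$ with $\Prob(\dist(\pi,\pi_k)>\eta_k)\le\eta_k$. Let $\rho_0(k):=\beta(k)+C_0(\eta_k+\eta_k^a)$, where $C_0$ is a large constant.

\begin{proof}[Proof of Proposition~\ref{P1}]
We take $\rho(k):=5\sum_{j\ge\lfloor k/3\rfloor}\rho_0(j)$.

(a) If $\chi_n(z)\ne\chi_n^k(z)$, then either $\dist(\pi,\pi_k)\circ\sigma^n>\eta_k$ or $|g_n(z,\pi\circ\sigma^n)|\le\eta_k$. By \eqref{g}, this has probability at most $\rho_0(k)$.

(b) Put $l:=\lfloor k/3\rfloor$. Replace $\chi_n(z)$ by $\chi_n^{l+t-n}(z)$ for $n\le t$, and by $\chi_n^{l+n-t-k}(z)$ for $n\ge t+k$. By the proof of (a), the probability that anything changes is at most $2\sum_{j\ge l}\rho_0(j)$. The $\beta$-coefficient changes by at most twice this amount. The two new families are measurable with respect to $\cF_{-\infty}^{t+l}$ and $\cF_{t+k-l}^\infty$, so their $\beta$-coefficient is at most $\beta(l)$.

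(c) Outside an event of probability $2\eta_k$, both $\dist(\pi,\pi_i)$ and $\dist(\pi,\pi_k)\circ\sigma^n$ are at most $\eta_k$. A disagreement then forces $|g_n(\pi_i,\pi_k\circ\sigma^n)|\le3\eta_k$. The two arguments of $g_n$ depend on coordinates at least $k$ apart. So this event has probability at most
\[
\beta(k)+\sup_z\Prob\big(|g_n(z,\pi_k)|\le3\eta_k\big)\le\beta(k)+\eta_k+O(\eta_k^a).\qedhere
\]
\end{proof}

The same approximation bounds the measure of the set of points that return at a given time. Put
\[
E(k,\delta):=\{y:\dist(T^ky,y)\le\delta\},\qquad E_j(k,\delta):=\{y:\dist((T^ky)_j,y_j)\le\delta\},
\]
the second set being defined in the case of rectangles.

\begin{lemma}\label{returns}
The sets $E(k,\delta)$ and $E_j(k,\delta)$ have measure $\ll\delta^a+\rho(k)$. In particular, $\mu$-almost no point is periodic.
\end{lemma}

\begin{proof}
Put $l:=\lfloor k/3\rfloor$. Replace $(\pi,\pi\circ\sigma^k)$ by $(\pi_l,\pi_l\circ\sigma^k)$. Then replace this pair by an independent pair with the same marginals, and finally by an independent pair of points with law $\mu$. The total cost in probability is at most $4\eta_l+\beta(l)$, and the distance between the two points changes by at most $4\eta_l$.

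Two independent points with law $\mu$ are within $\delta+4\eta_l$ of each other with probability $\ll(\delta+\eta_l)^a$. For balls this is \eqref{annuli} with $r=0$. For rectangles, and for a single coordinate, it follows from H\"older's inequality. This proves the bound. A point of period $k$ lies in $E(ik,\delta)$ for all $i$ and $\delta$, which gives the last assertion.
\end{proof}

We also need the following facts about differentiation.
\begin{enumerate}
\item[\textbf{[D1]}] In the case of balls, Besicovitch's covering theorem holds for small radii. Hence the Lebesgue density theorem holds for $\mu$, and there is $r_0>0$ such that for all Borel sets $E$ and all $t>0$
\[
\mu\Big\{x:\sup_{0<r\le r_0}\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))}>t\Big\}\ll\frac{\mu(E)}t.
\]
See \cite[Chapter 2]{Mattila} and \cite[\S2.8]{Federer}.
\item[\textbf{[D2]}] The strong maximal operator $M$, which takes the supremum of Lebesgue averages over coordinate-parallel rectangles, is bounded on $L^{q_0}$ for $1<q_0\le\infty$. The averages of an $L^{q_0}$ function over such rectangles centred at $x$ converge to its value at $x$ as the diameter tends to $0$, for almost every $x$ \cite{JMZ}.
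\end{enumerate}
For $\mu$-almost every $x$, we have in the two cases
\begin{equation}\label{lower}
\mu(B(x,r))\gg_x\min(r,1)^{d+1},\qquad p_n(x)\gg_x\prod_{i=1}^d\min(\psi_i(n),1).
\end{equation}
For the first bound, cover $X$ by $O(r^{-d})$ balls of radius $r/2$. This shows that $\mu\{x:\mu(B(x,r))<r^{d+1}\}\ll r$, and we apply the Borel--Cantelli lemma along $r=2^{-j}$. For the second, we may assume that $h(x)>0$. Apply [D2] to $h$ and to the rectangle with radii $\min(\psi_i(n),r_1)$, where $r_1=r_1(x)$ is small.

\subsection{Estimating the correlations at a typical centre}

Here we prove Proposition~\ref{P2}. The use of a maximal inequality to control short returns at a typical point goes back to Collet \cite{Collet}. We apply it once for each return time, at a scale determined by that time. This treats all radii at once and needs no regularity of $T$.

We drop $x$ from the notation. Let $n=m+k$ with $k\ge0$, so that $c_{m,n}=\mu(B_m\cap T^{-k}B_n)-p_mp_n$. Since $|c_{m,n}|\le p_m$, we may assume that $k$ is large in terms of $x$. Put $\delta:=k^{-20/a}$.

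If $\max(p_m,p_n)\ge\delta^{3d}$, then Proposition~\ref{P1}(b) gives $|c_{m,n}|\le\rho(k)\ll k^{-4}\delta^{3d}$, which suffices. Suppose therefore that $p_m,p_n<\delta^{3d}$. Then $p_mp_n\le k^{-4}p_m$, and it is enough to show that
\begin{equation}\label{goal}
\mu(B_m\cap T^{-k}B_n)\ll_xk^{-4}(p_m+p_n).
\end{equation}

\medskip\noindent\emph{Balls.} Let $B$ be the larger of $B_m$ and $B_n$. By \eqref{lower}, its radius is at most $\delta/2$ when $k$ is large. Hence $B_m\cap T^{-k}B_n\subset B\cap E(k,\delta)$. Lemma~\ref{returns} gives $\mu(E(k,\delta))\ll k^{-20}$. Apply [D1] with $t=k^{-4}$, and then the Borel--Cantelli lemma. For almost every $x$ and all large $k$,
\[
\mu\big(B(x,r)\cap E(k,\delta)\big)\le k^{-4}\mu(B(x,r))\qquad\text{for all }0<r\le r_0.
\]
This proves \eqref{goal}.

\medskip\noindent\emph{Rectangles.} Now $B_m$ and $B_n$ may be thin in different directions. Write $r_i:=\min(\psi_i(m),1)$. By \eqref{lower}, when $k$ is large there is a $j$ with $\psi_j(n)\le\delta^2$. If $r_j\le\delta$, then $B_m\cap T^{-k}B_n\subset B_m\cap E_j(k,2\delta)$, so
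\begin{equation}\label{case1}
\mu(B_m\cap T^{-k}B_n)\ll\Big(\prod_ir_i\Big)\,Mf_{j,k}(x),\qquad f_{j,k}:=h\,\one_{E_j(k,2\delta)}.
\end{equation}

Suppose that $r_j>\delta$. Write points of $X$ as $(y',s)$, where $s$ is the $j$-th coordinate, and define
\[
F_{j,k}(y',u):=\frac1\delta\int_0^1h(y',s)\,\one\big\{\dist\big((T^k(y',s))_j,u\big)\le\delta^2\big\}\,ds.
\]
Let $B_m'$ be the projection of $B_m$ to the variables $y'$. Let $M'$ be the strong maximal operator in these variables, or the identity if $d=1$. Then
\begin{equation}\label{case2}
\mu(B_m\cap T^{-k}B_n)\le\delta\int_{B'_m}F_{j,k}(y',x_j)\,dy'\ll\Big(\prod_ir_i\Big)\,M'F_{j,k}(x).
\end{equation}

We estimate the norms of these functions with respect to Lebesgue measure. Integrating first in $u$ gives $\|F_{j,k}\|_1\le2\delta$, and Jensen's inequality gives $\|F_{j,k}\|_q\le\delta^{-1}\|h\|_q$. Also $\|f_{j,k}\|_q\le\|h\|_q$, and $\|f_{j,k}\|_1\ll k^{-20}$ by Lemma~\ref{returns}. Define $q_0>1$ by $1/q_0=3/4+1/(4q)$. Interpolation gives
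\[
\|f_{j,k}\|_{q_0}+\|F_{j,k}\|_{q_0}\ll k^{-15}+\delta^{1/2}\ll k^{-10}.
\]
By [D2], Chebyshev's inequality and the Borel--Cantelli lemma, for almost every $x$ we have $Mf_{j,k}(x)+M'F_{j,k}(x)\le k^{-4}$ for all $j$ and all large $k$. Finally $\prod_ir_i\ll_xp_m$ by \eqref{lower}. So \eqref{case1} and \eqref{case2} give \eqref{goal}. \qed

\subsection{Estimating the fourth moments}

Here we prove Proposition~\ref{P3}. Fix $x$ as in Proposition~\ref{P2}, and take expectations with respect to $Q_x$. If $K$ denotes the joint cumulant, then
\[
\E U_S^4=3v(S)^2+\sum_{n_1,\dots,n_4\in S}K(\xi_{n_1},\dots,\xi_{n_4}).
\]
Consider $n_1\le\dots\le n_4$, and put $\Delta:=n_4-n_1$ and $p:=\max_ip_{n_i}$. The cumulant is a fixed linear combination of the products $\prod_{J}\E\prod_{i\in J}\xi_{n_i}$, where $J$ runs over the parts of a partition of $\{1,2,3,4\}$. We bound it in two ways.

First, each such product is at most $\E\xi_{n_1}\xi_{n_4}$ if $1$ and $4$ lie in the same part, and at most $p_{n_1}p_{n_4}$ otherwise. Hence $|K|\ll p^2+|c_{n_1,n_4}|$.

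Second, if $\Delta\ge1$ then two consecutive indices differ by at least $\Delta/3$. A joint cumulant vanishes when the variables split into two independent groups. So Proposition~\ref{P1}(b) gives $|K|\ll\rho(\lceil\Delta/3\rceil)$.

Since $\min(p^2,\rho)\le p\rho^{1/2}$, these bounds and Proposition~\ref{P2} give $|K|\ll_x(1+\Delta)^{-4}p$ for all $\Delta\ge0$. A given index belongs to $O((1+\Delta)^2)$ quadruples of diameter $\Delta$. The cumulants therefore sum to $O_x(p(S))$, and
\begin{equation}\label{four}
\E U_S^4\ll_xp(S)+p(S)^2.
\end{equation}

For the maximum, cut $S$ from left to right into consecutive intervals, closing each one as soon as its $p$-sum reaches $1$. This gives $L\le p(S)+1$ intervals, each with $p$-sum less than $2$. Let $Z$ be the largest value of $|U_{S'}|$ over the initial segments $S'$ that are unions of these intervals. Since $\xi_n\ge0$, we have $U_S^*\le Z+2$.

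If $p(S)<1$, then $L\le1$ and \eqref{four} bounds $\E Z^4$. Otherwise we use the following inequality \cite{Moricz}: if every sum of $l$ consecutive terms among $L$ random variables has fourth moment at most $C_1l^2$, then the largest partial sum in absolute value has fourth moment $O(C_1L^2)$. By \eqref{four}, this applies to the sums over our $L$ intervals, and gives $\E Z^4\ll_xL^2\ll p(S)^2$. \qed

\subsection{Calculating the variance}\label{varsec}

Finally we prove Proposition~\ref{P4}. Assume that $p_n=p_n(x)\to0$, which holds by \eqref{annuli} or absolute continuity if the targets shrink at $x$. Fix $k_0$. By Proposition~\ref{P2}, the pairs with $|m-n|>k_0$ contribute $O_x(k_0^{-3}\Phi)$ to $V$. For each fixed $k\ge0$ we have $\sum_{m\le N}p_mp_{m+k}=o(\Phi)$. Hence
\begin{equation}\label{var}
V=\Phi+2\sum_{k=1}^{k_0}\sum_{m\le N-k}\mu(B_m\cap T^{-k}B_{m+k})+o(\Phi)+O_x(k_0^{-3}\Phi).
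\end{equation}
The double sum is non-negative, so letting $k_0\to\infty$ proves the first assertion.

Now suppose that the targets shrink at $x$. By Lemma~\ref{returns}, we may assume that $x$ is not periodic. So for each $k$ there is a rational $\delta>0$ with $x\notin E(k,\delta)$. For large $m$ we have $B_m\cap T^{-k}B_{m+k}\subset B_m\cap E(k,\delta)$. By [D1] or [D2], we may also assume that each of the countably many sets $E(k,\delta)$ that does not contain $x$ has $\mu$-density zero at $x$. Thus $\mu(B_m\cap T^{-k}B_{m+k})=o(p_m)$, and the double sum in \eqref{var} is $o(\Phi)$. Letting $k_0\to\infty$ gives $V\sim\Phi$. \qed

\end{document}
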